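\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}
\usepackage[centering,text={15.5cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
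\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exponential growth of instanton numbers]
{Exponential growth of instanton numbers, minimal volumes in mirror symmetry
and the constant term of toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the instanton numbers of an algebraic family of Calabi-Yau
threefolds at a large complex structure limit either all vanish or grow
exponentially. The result is quantitative. Each instanton number, and also the
constant term of the prepotential, gives an explicit lower bound for the growth
rate. The proof shows that, outside the locally symmetric case, the Hodge-Riemann
relations hold wherever the instanton series converges.

For Gross-Siebert degenerations with simple singularities we obtain a growth
rate of at least $(|\chi|/\kappa)^{1/3}$, where $\chi$ is the Euler
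characteristic and $\kappa$ is the degree of the mirror polarization. In
particular, instanton corrections are always present when $\chi\neq0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{instanton numbers} of a maximally degenerating family of Calabi-Yau
threefolds are the Fourier coefficients of its prepotential in canonical
coordinates. Mirror symmetry interprets them as counts of rational curves. In
the first example, the mirror quintic, Candelas, de la Ossa, Green and Parkes
found that they grow exponentially with the degree \cite{CdGP}. Thus the
instanton series diverges well before the K\"ahler class shrinks to zero. This
behavior is expected to be typical \cite{BCOV}. It is usually derived by locating
a conifold point of a known Picard-Fuchs equation.

For a general family neither the equation nor its singular points are known.
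This is notably so for the toric degenerations that Gross and Siebert construct
from affine manifolds \cite{GS3}. Ruddat and Siebert proved that these families
are analytic and that the periods defining the canonical coordinates receive no
corrections at all \cite{RS}. All enumerative information therefore sits in the
remaining periods. One wants to know if there is any such information, how large
the coefficients are, and where the expansion ceases to converge.

This paper gives lower bounds that are valid for every algebraic family. Write
$h$ for the exponential growth rate of the instanton numbers $N_\beta$ with
respect to the degree $d=\beta\cdot\omega$. We show that
\[
|N_\beta|\le 2\,\omega^3h^3\,\frac{e^{hd}}{1+hd}
\]
for all $\beta$. Hence a single non-zero instanton number forces $h>0$. A similar
inequality holds for the constant term of the prepotential, which we compute for
toric degenerations.

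\subsection{Prepotentials at large complex structure}

\subsubsection{The series and its growth rate}\label{Par: series}
Let $L$ be a lattice of rank $r\geq1$. For $u=x+iy\in L_\CC$ and $\beta\in L^*$
put $q^\beta=e^{i\beta\cdot u}$. Fix a real cubic form $\kappa$ on $L_\RR$ and
$\omega\in L$ with $\kappa(\omega)>0$. Consider a series
\begin{equation}\label{Eqn: F}
F(u)=\tfrac16\kappa(u)+iN_0+i\sum_{\beta\cdot\omega>0}N_\beta\,q^\beta,
\qquad N_0\in\RR,\ N_\beta\in\CC.
\end{equation}
Its third derivatives are the Yukawa couplings. Let $\cC\subset L_\RR$ be the
interior of the convex set on which $\sum|N_\beta|e^{-\beta\cdot y}$ is finite.
We call $F$ a \emph{prepotential} if $\cC$ meets $\RR_{>0}\,\omega$. It is then
holomorphic on the tube $\cT=L_\RR+i\cC$. Its \emph{growth rate} is
\begin{equation}\label{Eqn: h}
h=\limsup_{d\to\infty}\frac1d\log^+\sup_{\beta\cdot\omega=d}|N_\beta|.
\end{equation}
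We have $\lambda\omega\in\cC$ for all $\lambda>h$. To see this, take a weighted
geometric mean of a bound $|N_\beta|\le Ce^{\lambda'\beta\cdot\omega}$ with
$h<\lambda'<\lambda$ and of the bound $|N_\beta|\le
Ce^{\lambda_0\beta\cdot\omega-\epsilon|\beta|}$ provided by a point
$\lambda_0\omega\in\cC$. Clearly $\lambda\omega\notin\cC$ for $0<\lambda<h$. The
number
\[
\mu=\kappa(h\omega)=h^3\kappa(\omega)
\]
is therefore the \emph{minimal volume} at which the series converges along the
ray through $\omega$.

\subsubsection{Periods and volume}
Let $H=\CC^{r+1}\oplus\CC^{r+1}$, with its standard real structure and symplectic
form $Q$. The \emph{period vector} and the \emph{volume} of a holomorphic function
$F$ are
\begin{equation}\label{Eqn: Omega and V}
\begin{gathered}
\Omega(u)=\big(1,\,u\,;\ 2F-u\cdot\partial F,\ \partial F\big),\\
V=\tfrac34\,iQ(\Omega,\overline\Omega)=3\,(1-y\cdot\partial_y)\Im F.
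\end{gathered}
\end{equation}
For the series \eqref{Eqn: F} this gives
\begin{equation}\label{Eqn: V}
V=\kappa(y)+3N_0+3\sum_\beta(1+\beta\cdot y)\Re\big(N_\beta q^\beta\big).
\end{equation}
Let $\cF^3$ be the line spanned by $\Omega$, and $\cF^2$ the Lagrangian subspace
spanned by $\Omega$ and its first derivatives. The \emph{Hodge-Riemann relations}
for this flag say that $V>0$ and that $-\log V$ is strictly plurisubharmonic.

\begin{definition}\label{Def: geometric}
A prepotential is \emph{geometric} if there exist a smooth quasi-projective
variety $S$, a polarized integral variation of Hodge structure $\VV$ on $S$ with
Hodge numbers $(1,r,r,1)$, and an open embedding $U\to S$ of a ball $U\subset\cT$,
such that $\VV_\RR|_U$ is the polarized real variation defined by $\Omega$.
\end{definition}

\subsubsection{Maximally unipotent boundary points}\label{Par: MUM}
Consider a versal algebraic family of Calabi-Yau threefolds with a maximally
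unipotent boundary point in the sense of \cite{Mo}, \cite{De2}. Choose cycles
$\alpha\in W_0$ and $\gamma_1,\ldots,\gamma_r\in W_2$ such that the local
monodromies translate the functions
$u_j=2\pi\int_{\gamma_j}\Omega/\int_\alpha\Omega$ by $2\pi$ times the unit
vectors. Since $W_2$ is Lagrangian, the periods have the form
\eqref{Eqn: Omega and V} for some function $F$ \cite{BG}. We scale $F$ so that
\begin{equation}\label{Eqn: normalization}
V=6\pi^3\,\Big|\int\Omega\wedge\overline\Omega\,\Big|\Big/
\Big|\int_\alpha\Omega\,\Big|^2 .
\end{equation}
The third derivatives of $F$ are convergent power series in the $e^{iu_j}$. Hence
$F$ is the sum of such a series and a polynomial $F_1+iF_2$, with $F_1,F_2$ real
of degree at most three. If $\kappa/6$ is the cubic part of $F_1$, the polynomial
contributes
\begin{equation}\label{Eqn: polynomial part}
\kappa(y)+3F_2(x)+\tfrac32F_2''(x)(y,y)
\end{equation}
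to $V$. As $V$ is periodic in $x$, the polynomial $F_2$ is constant. The lower
order terms of $F_1$ are removed by a real symplectic change of basis. Thus every
such boundary point defines a geometric prepotential, for each integral $\omega$
in the interior of the monodromy cone.

\subsection{Statements of main results}
The following theorem is proved in \S\ref{Subsect: proof of main}.

\begin{theorem}\label{Thm: main}
Let $F$ be a geometric prepotential with growth rate $h$ and minimal volume
$\mu=h^3\kappa(\omega)$. Then for all $\beta$ with $d=\beta\cdot\omega>0$,
\begin{equation}\label{Eqn: main inequalities}
-\frac{\mu}3\le N_0\le\frac{9\mu}{16},\qquad
|N_\beta|\le 2\mu\,\frac{e^{hd}}{1+hd}.
\end{equation}
Exactly one of the following holds.
\begin{enumerate}
\item The instanton numbers grow exponentially, that is, $h>0$.
\item $F=\kappa/6$, and the points $[\Omega(u)]$ fill an open subset of a compact
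Hermitian symmetric space in $\PP(H)$.
\end{enumerate}
\end{theorem}

Algebraicity is essential. The prepotential $u^3/6+ie^{iu}$ defines a polarized
real variation for large $y$, yet $h=0$. Algebraicity enters through the next
result, which says that positivity cannot fail before convergence does.

\begin{theorem}\label{Thm: HR}
If $F$ is a geometric prepotential and $F\neq\kappa/6$, the Hodge-Riemann
relations hold at every point of the tube of convergence $\cT$.
\end{theorem}

To rule out the second alternative in Theorem~\ref{Thm: main} one non-zero
coefficient is enough. For toric degenerations the constant term serves this
purpose. Let $(B,\mathscr P,\varphi)$ be a closed, connected, oriented, polarized
integral affine $3$-manifold with simple singularities \cite{GS1}, and assume
$H^1(B,\QQ)=0$. Consider the canonical analytic family of \cite{RS}, Theorem~4.4,
near trivial gluing data. Its smooth fibers $Y$ are Calabi-Yau threefolds. Let
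$\omega$ correspond to the degeneration parameter $t$, and let $\check B$ be the
discrete Legendre transform of $B$.

\begin{theorem}\label{Thm: toric}
The periods of this family are given by a geometric prepotential with
\[
\kappa(\omega)=6\vol(\check B),\qquad N_0=\tfrac12\,\zeta(3)\,\chi(Y).
\]
Consequently
\[
h^3\kappa(\omega)\ \ge\ \tfrac89\,\zeta(3)\,|\chi(Y)|\ \ge\ |\chi(Y)|.
\]
In particular, the instanton numbers grow exponentially if $\chi(Y)\neq0$.
\end{theorem}

The proof is given in Section~\ref{Sect: toric}. Three limitations should be
stated. Growth is measured by the upper limit \eqref{Eqn: h}, and we do not bound
individual coefficients from below. For $\chi(Y)=0$ we do not decide which
alternative of Theorem~\ref{Thm: main} occurs. Finally, the numbers in
Theorem~\ref{Thm: toric} are defined by periods. We do not prove that they count
curves on the mirror.

\subsection{Applications}

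\subsubsection{Growth of curve counts}
Let $X$ be a Calabi-Yau threefold and $L\subset H^2(X,\QQ)$ a lattice of integral
classes containing an ample class $\omega$. Let $\kappa(u)=u^3$, and let $N_\beta$
be the sum of the genus zero Gromov-Witten invariants of the curve classes
restricting to $\beta\in L^*$. Hodge-theoretic mirror symmetry asserts that
\eqref{Eqn: F} is then geometric for some real $N_0$. The Gamma conjecture
specifies $N_0=-\zeta(3)\chi(X)/2$.

\begin{corollary}\label{Cor: GW}
Assume that this series is geometric for some real $N_0$. If $N_\beta\neq0$ for
one $\beta\neq0$, the genus zero Gromov-Witten and Gopakumar-Vafa invariants of
$X$ grow exponentially. If $N_0=-\zeta(3)\chi(X)/2$, their growth rate is at least
$(|\chi(X)|/\omega^3)^{1/3}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Thm: main}. The number of effective classes of degree $d$ is
bounded by a polynomial in $d$, and the multiple cover formula preserves growth
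rates.
\end{proof}

Both assumptions on the series hold for smooth anticanonical hypersurfaces in
smooth toric weak Fano fourfolds, with $L$ the lattice of ambient classes, by
\cite{Gi} and \cite{Ir},~\S6. For the quintic, $\omega^3=5$ and $\chi=-200$, so
the first inequality in \eqref{Eqn: main inequalities} yields $h>3.49$. The value
obtained from the conifold point is about $7.6$ \cite{CdGP}.

\subsubsection{Monodromy of toric degenerations}

\begin{corollary}
In Theorem~\ref{Thm: toric} assume $\chi(Y)\neq0$. Then the monodromy group of a
versal algebraic family through $Y$ is Zariski dense in $\Sp(H^3(Y,\CC))$. The
Hodge conjecture holds for all powers of a very general member.
\end{corollary}

\begin{proof}
Since $N_0\neq0$, density follows from Proposition~\ref{Prop: symmetric} and
Lemma~\ref{Lem: irreducible},(3) below. Hence the Hodge tensors in $H^3$ of a very
general member are generated by the $(3,3)$ K\"unneth component of the diagonal.
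This component is algebraic, because the cohomology in all other degrees is
spanned by algebraic classes.
\end{proof}

\subsection{Relation to other works}
Precise large degree asymptotics for one-parameter models were derived from the
conifold in \cite{CdGP}, \cite{BCOV} and recently in \cite{AKP}. Analytic
properties of hypergeometric mirror maps are proved in \cite{KR}, and minimal
sizes in K\"ahler moduli spaces are discussed in \cite{AGM}. These works treat
explicit differential equations. We know of no earlier lower bound on the growth
rate for arbitrary families.

The closest general results concern the mere presence of corrections. Friedman and
Laza showed that semialgebraic period images of algebraic families are Hermitian
\cite{FL}. Cecotti \cite{Ce} formulated the dichotomy between locally symmetric
special geometries and those without Killing vectors, and he used it to argue that
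instanton corrections are necessary. Proposition~\ref{Prop: symmetric} is a
version of his dichotomy, for which we include a proof. Differential relations
between mirror maps and Yukawa couplings go back to Lian and Yau \cite{LY}. They
motivate the use of jets in \S\ref{Subsect: jets}; for algebraic jets of period
maps see also \cite{Ur}. The argument of Section~\ref{Sect: flow} is modeled on
the mountain pass lemma.

The value of $N_0$ in Theorem~\ref{Thm: toric} is the one predicted by the Gamma
conjecture. Its explanation by contributions $\pm\zeta(3)$ from the vertices of
the discriminant is due to Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS},
who treat periods of Batyrev hypersurfaces; see also \cite{BL}. We apply their
idea to the total volume of a general simple toric degeneration. A direct passage
from wall functions to curve counts has recently been carried out for $K_{\PP^2}$
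by van Garrel and Siebert \cite{vGS}.

\section{From convergence to polarization}\label{Sect: HR}

Throughout this section $F$ is geometric, with $S$, $\VV$ and $U$ as in
Definition~\ref{Def: geometric} and $S$ connected. The bundle
$\cV=\VV\otimes\mathcal O_S$, its connection and its Hodge filtration are
algebraic (\cite{Sch}, Theorem~4.13). After removing a closed subvariety disjoint
from $U$, we may assume that $T_S\to\operatorname{Hom}(\cF^3,\cF^2/\cF^3)$ is an
isomorphism. On the universal cover of $S$ we identify $\VV_\CC$ with $H$. Let
$\Gamma\subset\Sp(H)$ be the monodromy group.

\subsection{Infinitesimal symmetries}
Locally on $S$ the lines $\cF^3$ sweep out a Lagrangian cone in $H$ with tangent
spaces $\cF^2$. Put
\[
\fg=\big\{\xi\in\mathfrak{sp}(H)\,\big|\,Q(\xi\Omega,\Omega)=0\text{ on }U\big\}.
\]
By differentiation the condition is equivalent to $\xi\Omega\in\cF^2$. So $\fg$
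is the Lie algebra of linear symplectic vector fields tangent to the cone. The
condition persists under analytic continuation, and hence $\Gamma$
normalizes~$\fg$.

\begin{lemma}\label{Lem: irreducible}
\begin{enumerate}
\item Every subgroup of finite index in $\Gamma$ acts irreducibly on $H$.
\item At each point of $U$, the space $\fg$ is the sum of its Hodge components.
\item If $\fg=0$, then $\Gamma$ is Zariski dense in $\Sp(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{De1}, Proposition~1.13, a polarizable complex variation on $S$ is a
direct sum of subvariations that are irreducible as local systems. If its top
Hodge bundle has rank one, this bundle lies in one of the summands.

For $\VV_\CC$, that summand contains $\cF^2$. It also contains $H^{0,3}$ at a
general point, since $\kappa\neq0$ implies that the Yukawa coupling is not
identically zero. It therefore meets its complex conjugate and equals it by
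irreducibility. Thus it contains $\cF^2+\overline{\cF^2}=H$. The same argument
applies on finite \'etale covers of $S$, proving (1).

For $\Sym^2\VV_\CC$, the summand contains the span of the $\Omega(u)^2$. This span
is $\Gamma$-invariant by analytic continuation, so it equals the summand. Its
annihilator under the perfect pairing $\mathfrak{sp}(H)\times\Sym^2H\to\CC$ is
$\fg$, which gives (2). If $\fg=0$, then $\mathfrak{sp}(H)\simeq\Sym^2H$ is an
irreducible $\Gamma$-module. The Lie algebra of the Zariski closure of $\Gamma$ is
a submodule, and it is non-zero by (1). This proves (3).
\end{proof}

\begin{proposition}\label{Prop: symmetric}
We have $\fg\neq0$ if and only if $F=\kappa/6$. In this case the points
$[\Omega(u)]$ fill an open subset of a compact Hermitian symmetric space in
$\PP(H)$.
\end{proposition}

\begin{proof}
If $F=\kappa/6$, translations in $u$ act on $\Omega(u)$ by symplectic linear maps,
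so $\fg\neq0$.

Conversely assume $\fg\neq0$, and let $G$ be the identity component of the
normalizer of $\fg$ in $\Sp(H)$. By Lemma~\ref{Lem: irreducible},(1), $G$ acts
irreducibly and hence is semisimple. So $\operatorname{Lie}G=\fg\oplus\mathfrak c$
as a sum of ideals, and correspondingly $(H,Q)=(H_1,Q_1)\otimes(H_2,Q_2)$ with
$\dim H_1\ge2$.

Fix $u\in U$. The operator acting on $H^{p,3-p}$ by $p-\frac32$ lies in
$\operatorname{Lie}G$ by Lemma~\ref{Lem: irreducible},(2). It defines gradings on
$\fg$, $\mathfrak c$, $H_1$ and $H_2$. The top and bottom pieces of $H_1$ and $H_2$
are lines, because those of $H$ are. Let $n_j$ be the difference of the extreme
degrees of $H_j$. Then $n_1+n_2=3$ and $n_1\geq1$.

We claim that $\operatorname{Lie}G$ has only degrees $-1,0,1$. An element of
$\mathfrak{sp}(H)$ of degree $-2$ or $-3$ is determined by its value on $\Omega$.
Since $\fg\Omega\subset\cF^2$, the algebra $\fg$ has no such elements, and by
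semisimplicity it has none of degree $2$ or $3$. For $\mathfrak c$ the claim is
clear if $n_2\le1$. If $n_2=2$, then $H_1$ is the standard representation of
$\fg=\mathfrak{sl}_2$, so $Q_2$ is symmetric. The parts of degree $\pm2$ of
$\mathfrak{so}(H_2)$ are exterior squares of lines and vanish. The claim follows.

The lines $H^{3,0}$ and $H^{0,3}$ are fixed by parabolic subgroups of $G$. Hence
both $[\Omega(u)]$ and $[\overline{\Omega(u)}]$ lie in the unique closed
$G$-orbit $Z\subset\PP(H)$. By the claim, $Z$ is Hermitian symmetric and its
tangent space at $[\Omega(u)]$ embeds into $H^{2,1}$. Thus $\dim Z\le r$. As $u$
was arbitrary, $Z$ is the Zariski closure of $\{[\Omega(u)]\}$, it has dimension
$r$, and it is stable under complex conjugation.

It follows from \eqref{Eqn: Omega and V} that $F$ is an algebraic function of $u$.
Its third derivatives are algebraic and periodic under $2\pi L$, hence constant.
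So $F=\kappa/6+iN_0$. The part of $Z$ with non-zero first coordinate is then the
graph $\{\Omega(u)\mid u\in L_\CC\}$. This graph is stable under conjugation only
if $N_0=0$.
\end{proof}

\subsection{Recovering the base from jets}\label{Subsect: jets}
Let $P\to S$ be the principal $\Sp(H)$-bundle of pairs $(p,\phi)$ with
$\phi:\cV_p\to H$ a symplectic isomorphism. Extending $\phi$ to a flat frame near
$p$, the lines $\phi(\cF^3)$ form a germ $Z_{p,\phi}$ of an $r$-dimensional
submanifold of $\PP(H)$. Let $J_k$ be the variety of $k$-jets of such germs, and
let
\[
j_k:P\longrightarrow J_k
\]
send $(p,\phi)$ to the $k$-jet of $Z_{p,\phi}$. This map is $\Sp(H)$-equivariant.
It is algebraic, since the Taylor coefficients at $p$ of a section of $\cF^3$ in a
flat frame are given by its iterated covariant derivatives.

\begin{lemma}\label{Lem: quasi-finite}
If $\fg=0$, then $j_k$ has finite fibers for large $k$.
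\end{lemma}

\begin{proof}
The closed subsets $P\times_{J_k}P$ of $P\times P$ decrease with $k$, so they
stabilize. For large $k$, points of $P$ with the same $k$-jet therefore define the
same germ.

Suppose that a fiber contains an immersed analytic arc $(p(z),\phi(z))$. Using the
flat frame through $\phi(0)$, write $\phi(z)=g(z)\phi(0)$ with $g(0)=1$. Then
$g(z)^{-1}$ maps the germ $Z_{p(0),\phi(0)}$ to the germ of the same submanifold
at the point corresponding to $p(z)$. Hence $g'(0)$ is tangent to this
submanifold. It lies in a conjugate of $\fg$ and so vanishes. The base point
$g(z)\phi(0)(\cF^3_{p(z)})$ does not depend on $z$, and $p\mapsto\cF^3_p$ is an
immersion. Thus also $p'(0)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: HR}}
By Proposition~\ref{Prop: symmetric} we have $\fg=0$. Fix $k\geq1$ as in
Lemma~\ref{Lem: quasi-finite} and let $W$ be the Zariski closure of $j_k(P)$. Let
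$W^\circ\subset W$ be the largest open subset over which $j_k$ is finite and
\'etale. It is dense and $\Sp(H)$-invariant. Hence $j_k^{-1}(W^\circ)$ is the
preimage of a dense Zariski open subset of $S$.

The map $u\mapsto[\Omega(u)]$ embeds the whole tube $\cT$ into $\PP(H)$. Taking
$k$-jets gives a holomorphic map $j:\cT\to J_k$. Over $U$ this map factors through
a flat real section of $P$. Therefore $j(\cT)\subset W$, and
$\cT^\circ=j^{-1}(W^\circ)$ is the complement of a proper analytic subset of
$\cT$. In particular, $\cT^\circ$ is connected.

Let $\widetilde\cT$ be the connected component of the finite covering
$\cT^\circ\times_{W^\circ}P$ that contains the given section over
$U\cap\cT^\circ$. It surjects onto $\cT^\circ$ and carries a holomorphic map
$(p,\phi):\widetilde\cT\to P$. The pull-back of the connection form vanishes on an
open set, hence everywhere. So $\phi$ is a flat frame of $p^*\cV$. It is real on
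an open set and thus everywhere. Equality of $1$-jets shows that at a point over
$u$ it carries the Hodge filtration of $\cV_p$ to the flag defined by $\Omega(u)$.
This proves the Hodge-Riemann relations on $\cT^\circ$.

Through any other point of $\cT$ choose a disk that meets $\cT\setminus\cT^\circ$
only at its center. On the punctured disk $\Omega$ defines a polarized real
variation with trivial monodromy. By Griffiths' removable singularity theorem
(see \cite{Sch}, Corollary~4.11), its period map extends over the center with
values in the period domain. So the relations hold there as well.\qed

\section{Bounds from the gradient flow of the volume}\label{Sect: flow}

We now extract the inequalities from the Hodge-Riemann relations. On a complex
line in the direction $\omega$, the volume satisfies a linear elliptic equation.
This turns positivity of the Weil-Petersson metric into a first order condition.

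\subsection{The estimate in one variable}
Write $z=a+ib$ and $\Delta=\partial_a^2+\partial_b^2$.

\begin{proposition}\label{Prop: one variable}
Let $V$ be a smooth positive function on $\{b\geq1\}$, periodic in $a$, with
\[
\Delta V=\frac2b\,\partial_bV,\qquad \Delta\log V<0.
\]
Assume that $V-b^3$ converges uniformly to a constant $c$ as $b\to\infty$. Then
$-1<c\le27/16$.
\end{proposition}

\begin{proof}
We work on the half-cylinder obtained by dividing out the period.
\smallskip

\noindent\underline{\emph{Step I: The maximum principle.}}
The function $e=V-b^3$ solves the same linear equation as $V$. Its mean over a
horizontal circle is a bounded solution of $f''=2f'/b$, so it equals $c$. By the
maximum principle, for each $b_1\geq1$ the values of $e$ on $\{b\geq b_1\}$ lie
between its minimum and its maximum on $\{b=b_1\}$. Taking $b_1=1$ gives $e>-1$
and $c>-1$. Moreover, $m(b)=\max_ae(a,b)$ is continuous, non-increasing and at
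least $c$.

Assume that $c>27/16=\frac12(\frac32)^3$. Then $m(b_1)=b_1^3/2$ for some
$b_1>3/2$. On the circle $C=\{b=b_1\}$ we have
\[
M:=\max_CV=\tfrac32b_1^3,\qquad \min_CV>b_1^3-1>\tfrac32b_1.
\]
In particular,
\begin{equation}\label{Eqn: oscillation}
\min_CV>M/b_1^2.
\end{equation}

\noindent\underline{\emph{Step II: The flow.}}
The two hypotheses give $|\nabla V|^2>2V\partial_bV/b$. For $G=V/b$ this reads
\begin{equation}\label{Eqn: gradient}
|b\,\nabla\log G|^2=|b\,\nabla\log V|^2-2b\,\partial_b\log V+1>1.
\end{equation}
So the gradient of $\log G$ for the hyperbolic metric has length greater than one.
Follow it at unit hyperbolic speed. A trajectory exists for all time unless it
reaches $b=1$. Along a trajectory $\log G$ increases at a rate greater than one,
while $\log b$ changes at a rate of at most one. Hence both $V=Gb$ and $V/b^2=G/b$
increase strictly.

Consider the disjoint open sets
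\[
A_+=\{b>b_1,\ V>M\},\qquad A_-=\{b<b_1,\ V/b^2>M/b_1^2\}.
\]
A trajectory in one of them cannot return to $C$, so it stays in that set. Every
trajectory starting on $C$ enters one of them. Indeed, if it exists for all time,
then eventually $G>M/b_1=\max_CG$, and such points lie in $A_+\cup A_-$. If it
reaches $b=1$, then at that moment $V/b^2=V\geq\min_CV$. By
\eqref{Eqn: oscillation} it has entered $A_-$ before. Thus $C$ is the disjoint
union of the open sets $C_\pm$ of points flowing into $A_\pm$.
\smallskip

\noindent\underline{\emph{Step III: Both sets are non-empty.}}
Flow backward from a point of $A_+$. Then $G$ decreases exponentially. It has a
positive lower bound on $\{b\geq b_1\}$, so the trajectory meets $C$. Hence
$C_+\neq\emptyset$.

At a point of $C$ with $V=M$ we have $\partial_aV=0$, and $\partial_be\le0$ by
Step~I. Therefore $b\,\partial_bV\le3b^3=2V$, that is, $b\,\partial_b\log G\le1$.
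Now \eqref{Eqn: gradient} forces $b\,\partial_b\log G<-1$. The trajectory starts
downward and enters $A_-$ at once. Hence $C_-\neq\emptyset$, which contradicts the
connectedness of $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: main}}\label{Subsect: proof of main}
If $F=\kappa/6$, all terms in \eqref{Eqn: main inequalities} vanish. Otherwise
Theorem~\ref{Thm: HR} applies. Let $\lambda>h$ and restrict $V$ to the line
$u=z\lambda\omega$ with $b=\Im z\geq1$, which lies in $\cT$. The function
$p(z)=\Im F(z\lambda\omega)$ is harmonic, and $V=3(p-b\,\partial_bp)$ by
\eqref{Eqn: Omega and V}. Hence
\[
\Delta V=-6\,\partial_b^2p=\frac2b\,\partial_bV.
\]
By \eqref{Eqn: V} and the Hodge-Riemann relations, $V/\kappa(\lambda\omega)$
satisfies the hypotheses of Proposition~\ref{Prop: one variable}, with
$c=3N_0/\kappa(\lambda\omega)$. We obtain
\[
-\tfrac13\kappa(\lambda\omega)<N_0\le\tfrac9{16}\kappa(\lambda\omega).
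\]
Next, $x\mapsto V(x+i\lambda\omega)$ is a positive function on the torus
$L_\RR/2\pi L$. Its Fourier coefficients are bounded in absolute value by its
mean. Since $-\beta$ does not occur in \eqref{Eqn: F}, this gives
\[
\tfrac32|N_\beta|\,(1+\lambda d)\,e^{-\lambda d}
\le\kappa(\lambda\omega)+3N_0\le\tfrac{43}{16}\,\kappa(\lambda\omega).
\]
Letting $\lambda\to h$ proves \eqref{Eqn: main inequalities}. If $h=0$, these
inequalities give $F=\kappa/6$, and Proposition~\ref{Prop: symmetric} supplies the
rest of alternative~(2).\qed

\section{The volume of a toric degeneration}\label{Sect: toric}

Let $(B,\mathscr P,\varphi)$ be as in Theorem~\ref{Thm: toric}, and put
$A=\CC[H^1(B,\iota_*\check\Lambda)^*]$. Points $s$ of the torus $\Spec A$ are
gluing data, with $s=1$ the trivial ones. There is a canonical formal family over
$A\llbracket t\rrbracket$ (\cite{GS3} and \cite{GHS}, Appendix~A). By \cite{RS},
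Theorem~4.4, its completion at any point $(s,0)$ is also the completion of a
proper analytic family.

We first fix $s$ near $1$ and study the resulting family $\cY\to\DD$ over a disk.
Let $\Omega$ be the relative $3$-form with period $(2\pi i)^3$ on the vanishing
torus $\alpha$. Define a measure on the fibers by
\[
\nu=(4\pi)^{-3}\,|\Omega\wedge\overline\Omega|.
\]
Then \eqref{Eqn: normalization} becomes $V=6\,\nu(Y_t)$. Write $T=-\log|t|$.

\begin{proposition}\label{Prop: volume}
We have $\nu(Y_t)=P_s(T)+o(1)$ for a polynomial $P_s$ that depends only on $|s|$.
For trivial gluing data,
\[
P_1(T)=\vol(\check B)\,T^3+\tfrac14\,\zeta(3)\,\chi(Y_t).
\]
\end{proposition}

\subsection{Local models}\label{Subsect: models}
The central fiber $Y_0$ is the union of torus orbits $O_\tau$, one for each cell
$\tau\in\mathscr P$, with $\dim O_\tau=\dim\tau$. Let $\nu_\tau$ be the Haar
measure on $O_\tau$ whose image under $\log|\cdot|$ is the lattice Lebesgue
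measure. For each $\tau$ choose a vertex $v\in\tau$ and a splitting
$\Lambda_v=\Lambda_\tau\oplus M_\tau$. The cells containing $\tau$ define a
complete fan $\Sigma_\tau$ in $M_\tau\otimes\RR$. On the open star $U_\tau\subset
Y_0$ of $O_\tau$, the monomials with exponent in $\Lambda_\tau$ define a
retraction $r_\tau:U_\tau\to O_\tau$. There are also normal monomials $z^m$ for
$m\in M_\tau$. On each component of $Y_0$, the monomials belonging to different
vertices agree up to constants that are characters of $s$.

The polarization gives a strictly convex piecewise linear function $\varphi_\tau$
on $\Sigma_\tau$ with Newton polytope $\check\tau$, the dual cell in $\check B$.
Adding a rational linear function, we take $\varphi_\tau>0$ away from the origin.
The log structure along $O_\tau$ is described by a function $f_\tau$ on $O_\tau$
and a convex piecewise linear function $\psi_\tau$ on $\Sigma_\tau$, with Newton
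polytope $\Delta_\tau$. Simplicity leaves the following possibilities
(\cite{GS1}, Definition~1.60 and \S5.1).
\begin{enumerate}
\item For vertices and maximal cells, $f_\tau=1$ and $\Delta_\tau$ is a point.
\item For an edge, either the same holds, or $f_\tau=1+c_1z_1$ and $\Delta_\tau$
is a primitive segment or a standard triangle.
\item For a $2$-cell, $\Delta_\tau$ is the unit interval and $f_\tau$ is the slab
function modulo $t$. It is $1$, $1+c_1z_1$ or $1+c_1z_1+c_2z_2$.
\end{enumerate}
Here the $z_j$ are toric coordinates on $O_\tau$ and the $c_j$ are characters of
$s$. Let $n_+$ be the number of edges with $\Delta_\tau$ a triangle, and $n_-$ the
number of $2$-cells with $f_\tau$ a trinomial.

Let $\cM_\tau\to O_\tau\times\CC$ be the affine variety with generators $Z^m$,
$m\in M_\tau$, where $Z^0=1$, and with relations
\[
Z^mZ^{m'}=t^{\varphi_\tau(m)+\varphi_\tau(m')-\varphi_\tau(m+m')}\,
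f_\tau^{\,\psi_\tau(m)+\psi_\tau(m')-\psi_\tau(m+m')}\,Z^{m+m'}.
\]
It carries the standard logarithmic $3$-form and the corresponding measure $\nu$.
Where $tf_\tau\neq0$, the equations
\begin{equation}\label{Eqn: xi}
-\log|Z^m|=\langle m,\xi\rangle+\varphi_\tau(m)\,T-\psi_\tau(m)\log|f_\tau|
\end{equation}
define $\xi\in M_\tau^*\otimes\RR$. The image of $\nu$ in
$O_\tau\times(M_\tau^*\otimes\RR)$ is $\nu_\tau\times d\xi$.

The family $\cY$ is a divisorial log deformation. By \cite{GS2}, \S2.1, and
\cite{RS}, Proposition~4.9 with its proof, it is isomorphic over $\DD$ to
$\cM_\tau$ near each point of $O_\tau$. We take the isomorphism to be the identity
on $O_\tau$. On $Y_0$ we then have $z^m=g_mZ^m$ with units $g_m$. The function
$m\mapsto g_m|_{O_\tau}$ is multiplicative on each cone of $\Sigma_\tau$. It has no
kinks, because the slab functions on both sides have the same restrictions to
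$O_\tau$. So it is a character, and after rescaling the $Z^m$ we have
\begin{equation}\label{Eqn: units}
g_m|_{O_\tau}=1.
\end{equation}
The form $\Omega$ is a unit times the standard form. Comparing residues on a
component of $Y_0$, this unit is $\pm1$ on $O_\tau$.

\begin{lemma}\label{Lem: Euler}
We have $\chi(Y_t)=n_+-n_-$.
\end{lemma}

\begin{proof}
We integrate the Euler characteristics of the Milnor fibers over $Y_0$. The open
orbits have Euler characteristic zero. At a point of a smaller orbit with
$f_\tau\neq0$ the Milnor fiber is homotopic to a torus of positive dimension. At a
zero of $f_\tau$ it is homotopic to the affine toric variety of the cone over
$\Delta_\tau$. This variety has Euler characteristic $1$ if $\Delta_\tau$ has full
dimension, and $0$ otherwise. So the edges contribute $n_+$. A $2$-cell
contributes the Euler characteristic of the curve $\{f_\tau=0\}\subset O_\tau$,
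which is $-1$ for a trinomial and $0$ otherwise.
\end{proof}

\subsection{Reduction to the models}
By Lemma~\ref{Lem: fiber integrals}, a Lipschitz function $\phi$ on $Y_0$
determines a polynomial $P_\phi$ with $\int_{Y_t}\phi\,d\nu=P_\phi(T)+o(1)$, for
any Lipschitz extension of $\phi$ to $\cY$. We decompose the constant function.

Let $\theta$ be the continuous function on $\RR\cup\{\infty\}$ that is $0$ up to
$0$, linear on $[0,1]$ and $1$ beyond. For non-maximal $\tau$ define a function on
$U_\tau$ by
\[
\ell_\tau=\min_m\frac{-\log|z^m|}{\varphi_\tau(m)},
\]
where $m$ runs over the primitive generators of the rays of $\Sigma_\tau$. Given
$R=(R_0,R_1,R_2)$, define inductively for $\dim\tau=j$
\begin{equation}\label{Eqn: partition}
k_\tau=\Big(1-\sum_{\dim\tau'<j}\phi_{\tau'}\Big)\Big|_{O_\tau},\qquad
\phi_\tau=(k_\tau\circ r_\tau)\cdot\theta(\ell_\tau-R_j).
\end{equation}
For $j=3$ the last factor is omitted. If $\tau'\subsetneq\tau$, then near $O_\tau$
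the minimum in $\ell_{\tau'}$ is attained at rays tangent to $\tau$. Hence
$\phi_{\tau'}=\phi_{\tau'}\circ r_\tau$ there. By induction it follows that
$k_\tau$ has compact support in $O_\tau$, that $\phi_\tau$ is Lipschitz with
compact support in $U_\tau$, and that $\sum_{\dim\tau\le j}\phi_\tau=1$ near all
orbits of dimension at most $j$. In particular $\sum_\tau\phi_\tau=1$, and so
$P_s=\sum_\tau P_{\phi_\tau}$.

In the model, the condition $\ell_\tau\geq R_j$ cuts out a polytope in the variable
$\xi$. By \eqref{Eqn: xi} it is the Newton polytope of
$(T-R_j)\varphi_\tau-\log|f_\tau|\,\psi_\tau$. This function is convex over the
support of $k_\tau$ once $T$ is large. The integral of $\phi_\tau$ in the model is
therefore the polynomial
\begin{equation}\label{Eqn: model polynomial}
I_\tau(T,R)=\int_0^1\!\int_{O_\tau}k_\tau\,
\vol\big((T-R_j-e)\,\check\tau-\log|f_\tau|\,\Delta_\tau\big)\,d\nu_\tau\,de.
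\end{equation}
Here the volume of a Minkowski combination is read as a polynomial in its two
coefficients. For maximal $\tau$ it is $1$, and $P_{\phi_\tau}=I_\tau$.

\begin{lemma}\label{Lem: reduction}
Let $\dim\tau=j\le2$ and fix $R_0,\ldots,R_{j-1}$. Then the coefficients of
$P_{\phi_\tau}-I_\tau$ tend to zero as $R_j\to\infty$.
\end{lemma}

\begin{proof}
Cover the support of $k_\tau$ by finitely many charts as in
\S\ref{Subsect: models}, and take a smooth partition of unity $(\pi_l)$ on a
neighborhood of it in $\cY$. For large $R_j$ this neighborhood contains the
support of $\phi_\tau$. In the $l$-th chart extend $r_\tau$ and the $g_m$
holomorphically. Formula~\eqref{Eqn: partition} with $z^m=g_mZ^m$ then extends
$\phi_\tau$. Let $\phi$ be the product of this extension, of $\pi_l$ and of the
density of $\nu$ with respect to the model measure.

The map $\delta$ given by $t\mapsto e^{-R_j}t$ and $Z^m\mapsto
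e^{-R_j\varphi_\tau(m)}Z^m$ is a measure preserving automorphism of $\cM_\tau$. It
contracts toward $O_\tau$ at an exponential rate in $R_j$. On $\{|t|\le1\}$ the
functions $\phi\circ\delta$ have support in a fixed compact set and bounded
Lipschitz norm. By \eqref{Eqn: units} they converge uniformly, with error
$O(e^{-\epsilon R_j})$, to
\[
(\pi_lk_\tau)|_{O_\tau}\cdot
\theta\Big(\min_m\frac{-\log|Z^m|}{\varphi_\tau(m)}\Big).
\]
They then converge in the H\"older norm of exponent $1/2$ with error
$O(e^{-\epsilon R_j/2})$. Now $P_\phi(T)=P_{\phi\circ\delta}(T-R_j)$. Summing over
$l$ and applying Lemma~\ref{Lem: fiber integrals}, the coefficients of
$P_{\phi_\tau}-I_\tau$ are $O(R_j^3e^{-\epsilon R_j/2})$.
\end{proof}

The terms for $\dim\tau=j$ depend only on $R_0,\ldots,R_j$. Hence
\begin{equation}\label{Eqn: iterated limit}
P_s(T)=\lim_{R_0\to\infty}\,\lim_{R_1\to\infty}\,\lim_{R_2\to\infty}\,
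\sum_\tau I_\tau(T,R).
\end{equation}

\subsection{Ronkin terms and proof of Proposition~\ref{Prop: volume}}
The functions $k_\tau$ involve only absolute values of monomials. The phases of
the coefficients of $f_\tau$ can be removed by rotating $O_\tau$. So each
$I_\tau$, and with it $P_s$, depends only on $|s|$.

Now let $s=1$. Write $\log|f_\tau|=f_\tau^{\mathrm{trop}}+\eta_\tau$, where
$f_\tau^{\mathrm{trop}}$ is the largest of the logarithms of the absolute values
of the monomials of $f_\tau$. Let $I_\tau^{\mathrm{trop}}$ be
\eqref{Eqn: model polynomial} with $f_\tau^{\mathrm{trop}}$ in place of
$\log|f_\tau|$. We compare $I_\tau$ and $I_\tau^{\mathrm{trop}}$, writing
$\langle\,\cdot\,\rangle$ for the mean over the compact torus. Note that the
$k_\tau$ are uniformly bounded and tend to $1$ pointwise.

For $f=1+z_1$ and $x_1=\log|z_1|$, the power series of the logarithm gives
\begin{equation}\label{Eqn: eta}
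\langle\eta\rangle=0,\qquad
\int_\RR\langle\eta^2\rangle\,dx_1
=\int_\RR\sum_{k\ge1}\frac{e^{-2k|x_1|}}{2k^2}\,dx_1=\frac{\zeta(3)}2.
\end{equation}
For an edge, the volume in \eqref{Eqn: model polynomial} is a quadratic polynomial
in $\log|f_\tau|$ whose leading coefficient is the area of $\Delta_\tau$. By
\eqref{Eqn: eta}, $I_\tau-I_\tau^{\mathrm{trop}}$ tends to $\zeta(3)/4$ if
$\Delta_\tau$ is a triangle, and it vanishes otherwise.

For a $2$-cell the difference is $-\int k_\tau\eta_\tau\,d\nu_\tau$. It vanishes
unless $f_\tau=1+z_1+z_2$. In that case put $w=\log|z_2|-\log^+|z_1|$, and let
$\eta$ be the function in \eqref{Eqn: eta}. Jensen's formula in $z_2$ gives
\[
\langle\eta_\tau\rangle=\big\langle\max(w,\eta)\big\rangle-\max(w,0).
\]
Since $\langle\eta\rangle=0$, this equals $\langle(\eta-w)_+\rangle$ for $w>0$ and
$\langle(w-\eta)_+\rangle$ for $w<0$. It is non-negative, and its integral over
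$w$ is $\frac12\langle\eta^2\rangle$. So the difference tends to $-\zeta(3)/4$.
Together with Lemma~\ref{Lem: Euler} we obtain
\begin{equation}\label{Eqn: Ronkin sum}
\sum_\tau\big(I_\tau-I_\tau^{\mathrm{trop}}\big)\longrightarrow
\tfrac14\zeta(3)(n_+-n_-)=\tfrac14\zeta(3)\chi(Y_t).
\end{equation}

It remains to treat $\sum_\tau I_\tau^{\mathrm{trop}}$. Let $J(T,R)$ be the same
sum formed with the indicator function of $[0,\infty]$ in place of $\theta$, and
with $e=0$. Each term in \eqref{Eqn: partition} contains at most one cut-off for
each $j$. Therefore
\begin{equation}\label{Eqn: average}
\sum_\tau I_\tau^{\mathrm{trop}}(T,R)=\int_{[0,1]^3}J(T,R+e)\,de.
\end{equation}
In logarithmic coordinates $J$ is a sum of integrals of piecewise polynomial
functions over polytopes. Since $s=1$, the inequalities defining the pieces are
homogeneous linear in the coordinates and in $R$. Thus $J$ is homogeneous of
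degree three in $(T,R)$, and it is a polynomial on the region $0<R_0\ll R_1\ll
R_2$. Write $J=\sum_kJ_k(R)\,T^{3-k}$ there, with $J_k$ homogeneous of degree~$k$.

The coefficient of $T^{3-k}$ in \eqref{Eqn: average} is a polynomial in $R$ whose
part of degree $k$ is $J_k$. By \eqref{Eqn: iterated limit} and
\eqref{Eqn: Ronkin sum} it has a finite iterated limit, so it is constant. Hence
$J_k=0$ for $k>0$. Only vertices contribute to $T^3$, so
$J_0=\sum_v\vol(\check v)=\vol(\check B)$.\qed

\subsection{Proof of Theorem~\ref{Thm: toric}}
Let $r=\dim A$. By \cite{GS2}, Proposition~2.2 and Theorems~3.22 and~4.2, the
fibers with $t\neq0$ are smooth with $h^{1,0}=h^{2,0}=0$ and $h^{2,1}=r$. Choose a
subtorus $\TT\subset\Spec A$ complementary to the non-zero cocharacter
$c_1(\varphi)$, and restrict to $s\in\TT$. Let $L$ be the cocharacter lattice of
$\TT\times\CC^*$ and $\omega$ the generator of the second factor. Put
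$u=-i\log(s,t)$.
\smallskip

\noindent\underline{\emph{Step I: Special coordinates.}}
By \cite{RS}, Theorem~4.1 and Corollary~4.6, there are $r$ tropical $1$-cycles in
$B$ whose associated $3$-cycles $\gamma_j$ have as exponentiated periods $r$
independent characters of $\TT\times\CC^*$. In a $3$-manifold we can move these
tropical cycles away from each other and from a given point. So
$\alpha,\gamma_1,\ldots,\gamma_r$ span a real Lagrangian subspace. After a real
change of basis in this subspace, the periods of the analytic family near $s=1$
have the form \eqref{Eqn: Omega and V} for a function $F$, scaled as in
\eqref{Eqn: normalization}.

The coordinates $u$ are period ratios, so the Kodaira-Spencer map is injective and
hence an isomorphism. The central fiber for $s=1$ is projective with
$H^2(\mathcal O)=H^2(B,\CC)=0$, so the nearby fibers are projective. A slice of
the Hilbert scheme provides the variety $S$ of Definition~\ref{Def: geometric}.
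\smallskip

\noindent\underline{\emph{Step II: Fourier expansion.}}
The obstruction to polarizing the central fibers over $\Spec A$ lies in
$H^2(B,A^\times)$, see \cite{GS1}, Theorem~2.34. This group is torsion, so a power
of the polarization exists. It extends to all orders because $H^2(\mathcal O)=0$.
By Grothendieck's existence theorem the formal family is a projective scheme over
$A\llbracket t\rrbracket$, and its Yukawa couplings are elements of
$A\llbracket t\rrbracket[t^{-1}]$.

At each point $(s,0)$ the formal and analytic families have the same completion.
Their forms $\Omega$ agree, since both have period $(2\pi i)^3$ on $\alpha$
(\cite{RS}, Lemma~3.1). By base change their Yukawa couplings agree as well. The
formal couplings therefore converge for $s$ near the compact torus in $\TT$ and
small $t\neq0$. Expanding them in Laurent series and integrating three times gives
\[
F=F_1+iF_2+i\sum_{\beta\neq0}N_\beta q^\beta.
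\]
Here $F_1,F_2$ are real polynomials of degree at most three, $\beta\cdot\omega$ is
bounded below, and the sum converges on a tube neighborhood of $i\lambda\omega$
for large $\lambda$.
\smallskip

\noindent\underline{\emph{Step III: Comparison with the volume.}}
By Proposition~\ref{Prop: volume} we have $V=6P_s(T)+o(1)$ for $s$ near $1$. A term
with $\beta\cdot\omega<0$ would make $V$ grow exponentially in $T$ for suitable $s$
and $\arg t$. So no such term occurs. Terms with $\beta\cdot\omega>0$ contribute
$o(1)$. Thus $6P_s(T)$ is the sum of \eqref{Eqn: polynomial part} and of
\[
3\sum_{\beta\cdot\omega=0,\ \beta\neq0}(1+\beta\cdot y)\Re(N_\beta q^\beta).
\]
This sum does not depend on $x$, first on an open set and then, by analyticity,
for all $x$. The first summand is polynomial in $x$ and the second is periodic.
Hence neither depends on $x$. It follows that $F_2$ is a constant $N_0$, and that
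for $\beta\cdot\omega=0$, $\beta\neq0$,
\[
N_\beta(1+\beta\cdot y)e^{-\beta\cdot y}
+\overline{N_{-\beta}}\,(1-\beta\cdot y)e^{\beta\cdot y}=0
\]
for all $y$ in an open set. This forces $N_\beta=0$.

After removing the lower order terms of $F_1$ as in \S\ref{Par: MUM}, the function
$F$ is a geometric prepotential. For $s=1$ we obtain
$\kappa(\omega)T^3+3N_0=6P_1(T)$, which gives the stated values of
$\kappa(\omega)$ and $N_0$. Finally, Theorem~\ref{Thm: main} yields
$\mu\geq\frac{16}9|N_0|=\frac89\zeta(3)|\chi(Y)|$, and $\frac89\zeta(3)>1$.\qed

\appendix

\section{Asymptotics of fiber integrals}

Expansions of fiber integrals of smooth forms are classical \cite{Ba}. We need the
following elementary version for H\"older functions.

\begin{lemma}\label{Lem: fiber integrals}
Let $\cM$ be $\cY$ or one of the models $\cM_\tau$. Fix a compact set
$K\subset\cM$ and a H\"older exponent. For each H\"older function $\phi$ with
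support in $K$ there is a polynomial $P_\phi$ of degree at most three with
\[
\int_{\cM_t}\phi\,d\nu=P_\phi(T)+o(1)\qquad(t\to0).
\]
It depends only on $\phi|_{t=0}$. Its coefficients are bounded by a constant times
the H\"older norm of $\phi$.
\end{lemma}

\begin{proof}
The statement is local. Near a point of $O_\tau$ choose coordinates on $O_\tau$
centered there, with $f_\tau$ among them if it vanishes at that point. Then
$\cM_\tau$ becomes an open subset of an affine toric fourfold on which $t$ is a
monomial. The form $\Omega\wedge d\log t$ is the invariant form times a unit times
the product of these coordinates.

Passing to a toric resolution and using a partition of unity, we reduce to an
integral $\int\phi'\,d\nu_0$ over the fibers of $t=\prod_{l=1}^4x_l^{a_l}$ in the
unit polydisk. Here $\nu_0$ is Haar measure on the fiber, and $\phi'$ is H\"older
with norm controlled by that of $\phi$. Moreover, $\phi'$ vanishes on $\{x_l=0\}$
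whenever $a_l=0$.

By inclusion and exclusion write $\phi'=\sum_I\phi_I$ with
$I\subset\{1,\ldots,4\}$, where $\phi_I$ depends only on the $x_l$ with $l\in I$
and vanishes when one of them does. Then
\[
|\phi_I|\le C\|\phi\|\prod_{l\in I}|x_l|^\epsilon,
\]
and $\phi_I=0$ unless $I$ contains every $l$ with $a_l=0$. If $|I|=4$, the
integral of $\phi_I$ is bounded by a positive power of $|t|$. Otherwise,
integrating out the remaining variables leaves a constant times
\[
\int\phi_I\cdot\Big(T+\sum_{l\in I}a_l\log|x_l|\Big)^{3-|I|}
\prod_{l\in I}|d\log x_l\wedge d\log\bar x_l|,
\]
taken over the region where the bracket is positive. Extending the integral to the
whole polydisk changes it by $o(1)$ and produces a polynomial with the asserted
bound. If $\phi$ vanishes for $t=0$, then $\phi'$ vanishes on all coordinate
hyperplanes. Only the term with $|I|=4$ is then present, so $P_\phi=0$.
\end{proof}

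\end{document}
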